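\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[teo]{Definition}
\newtheorem{hip}[teo]{Hypothesis}
\newtheorem{notacion}[teo]{Notation}
\newtheorem{ej}[teo]{Examples}

\DeclareMathOperator{\IDer}{IDer}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\gh}{gh}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Z}{\mathbb Z}

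\title{Hasse-Schmidt derivations and formal neighbourhoods of affine schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an excellent local ring whose residue field has characteristic $0$ or finite $p$-degree. We prove that two finitely generated $k$-algebras have isomorphic completions along given ideals if their infinitesimal neighbourhoods of every order are isomorphic. The approximation is linear, with slope the last leap of the chain of modules of integrable derivations.
\end{abstract}

\begin{center} INTRODUCTION \end{center}

Let $A$ and $B$ be finitely generated algebras over a ring $k$, and let $I\subseteq A$ and $J\subseteq B$ be ideals, with completions $\widehat A$ and $\widehat B$. An \emph{isomorphism of order $n$} between $(A,I)$ and $(B,J)$ is an isomorphism of $k$-algebras
$$
\phi:A/I^n\longrightarrow B/J^n\quad\mbox{such that}\quad \phi(I/I^n)=J/J^n .
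$$
Suppose that there are isomorphisms of every order, with no compatibility between them. Does it follow that $\widehat A\simeq\widehat B$? In other words, is the formal neighbourhood of a closed subscheme of an affine scheme determined by the isomorphism classes of its infinitesimal neighbourhoods?

If $k$ is a field and the ideals are maximal, the answer is yes by Artin's strong approximation theorem (\cite{Ar}). Macintyre asked the same question for abstract complete local rings. Van den Dries answered it affirmatively when the residue field is algebraic over its prime field, and Gabber gave counterexamples in general (see \cite{vdD}, and also \cite{CS}). For an arbitrary ideal $I$, Elkik's theorems (\cite{El}) apply when $A$ is smooth over $k$ outside $V(I)$. Without smoothness there is no general approximation theorem to appeal to. Spivakovsky showed that strong approximation fails for ideals that are not maximal (\cite{Sp}), and even for maximal ideals it need not be linear (\cite{Ro}). To our knowledge, the question has remained open for arbitrary ideals and singularities, in every characteristic.

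In characteristic $0$, automorphisms close to the identity are exponentials of derivations. In other characteristics one needs a substitute (see \cite{BGK}), and ours is given by Hasse-Schmidt derivations. Recall that a $k$-derivation of $A$ is $n$-integrable if it is the coefficient of $t$ in a $k$-algebra map $A\to A[[t]]/(t^{n+1})$ lifting the identity. These derivations form a module $\IDer_k(A;n)$, and $A$ has a leap at $n$ if $\IDer_k(A;n-1)\neq\IDer_k(A;n)$ (see \cite{Ma}, \cite{Na}). Tirado Hern\'andez proved that in characteristic $p$ all leaps are powers of $p$ (\cite{Ti}). Miyamoto proved that over an algebraically closed field there are finitely many of them, and that a Hasse-Schmidt derivation which extends to every finite length extends to infinite length (\cite{Mi2}). This last result is an approximation theorem for automorphisms of the trivial family $A[t]$ that are the identity modulo $t$.

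Our purpose is to answer the question affirmatively, with no assumption on the ideals or on the singularities. The base $k$ may be any excellent local ring whose residue field has characteristic $0$ or finite $p$-degree, for instance a perfect field $K$, the ring $K[[t]]$, or $\Z_p$. We prove more precisely (Theorem \ref{main}):
\begin{quote}
\emph{Let $q$ be the last leap of $A$, or $q=1$ if there is none. There is an integer $n_0$ such that, for all $s\geq1$, every isomorphism of order at least $qs+n_0$ is congruent modulo $J^s$ to an isomorphism $\widehat A\to\widehat B$.}
\end{quote}
In general the slope $q$ cannot be lowered, and the statement is false for projective schemes. We do not treat formal schemes that are not algebraizable, and we give no effective bound for $n_0$.

The method comes from \cite{Ti}. There, the first non-vanishing component of a Hasse-Schmidt derivation is integrated by removing the later components one at a time. The obstructions which appear are controlled by comparing $D(t_1+t_2)$ with $D(t_1)\circ D(t_2)$. We carry out this procedure with the powers of an arbitrary ideal in place of the powers of $t$.

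The text is divided into four sections.

In section 1 we describe the obstructions to integrability. We extend the results of \cite{Ti} to mixed characteristic, where Witt vectors take the place of the Frobenius map.

In section 2 we collect three auxiliary results: the existence of a last leap, an Artin-Rees lemma for obstructions, and a strong approximation theorem that is uniform over the closed points.

In section 3 we show that the first non-vanishing term of an approximate solution of the equations of $A$ is a combination of integrable derivations. In section 4 we use this, first at each closed point and then to glue, in order to prove the main theorem.

\begin{center} Rings are commutative and unital. Maps are applied to tuples componentwise. \end{center}

\section{Hasse-Schmidt derivations and obstructions}

In this section we fix the notation and study the groups of obstructions. The basic facts about Hasse-Schmidt derivations can be found in \cite[\S27]{Ma} and \cite{Na}.

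\begin{hip}\label{hyp}
In the whole paper, $k$ is an excellent local ring. Its residue field either has characteristic $p>0$ and is finite over its subfield of $p$-th powers, or has characteristic $0$, in which case $p$ denotes any prime.
\end{hip}

In both cases $k$ is a $\Z_{(p)}$-algebra, and $k/pk$ is finite over its subring of $p$-th powers (\cite[Corollary 2.6]{Ku}). We fix a presentation
$$
\pi:R=k[x_1,\ldots,x_d]\longrightarrow A=R/\ff,\qquad \ff=(f_1,\ldots,f_m),
$$
and we write $x=(x_1,\ldots,x_d)$ and $f=(f_1,\ldots,f_m)$.

\begin{Def}
A Hasse-Schmidt derivation of $R$ is a sequence $E=(E_i)_{i\geq0}$ of $k$-linear maps $R\to R$ such that $E_0=\Id$ and $y\mapsto\sum E_i(y)t^i$ is a ring homomorphism $R\to R[[t]]$. They form a group $\HS_k(R)$, with $(E\circ F)_n=\sum_{i}E_i\circ F_{n-i}$.
\end{Def}

Such an $E$ is determined by the tuples $E_i(x)$, $i\geq 1$, which are arbitrary. For $a\in R$ we put $a\bullet E=(a^iE_i)$. For $u\in t\Z[t]$, we denote by $E(u)$ the result of substituting $u$ for $t$, and we put $E[e]=E(t^e)$. Let $\ell(E)$ be the least $i\geq1$ with $E_i\neq0$, or $\infty$ if there is none. On the subgroup defined by $\ell(E)\geq e$, the map $E\mapsto E_e$ is a homomorphism to $\Der_k(R)$.

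\begin{notacion}
For $1\leq n\leq\infty$, let $\cH_n$ be the subgroup of those $E$ with $E_i(\ff)\subseteq\ff$ for all $i<n$. We put
$$
v(E)=\pi E_1(x)\in A^d,\qquad V_n=v(\cH_n),
$$
and, for $n$ finite and $E\in\cH_n$,
$$
o_n(E)=\pi E_n(f)\in A^m,\qquad O_n=o_n(\cH_n).
$$
\end{notacion}

We identify a derivation of $A$ with its value on $\pi(x)$. Then $V_1=A^d$, $V_{n+1}=\IDer_k(A;n)$ and $V_\infty=\IDer_k(A;\infty)$. So $A$ has a leap at $n>1$ when $V_n\neq V_{n+1}$. The groups $O_n/O_1$ are the obstruction modules of Miyamoto (\cite{Mi1}, \cite[\S2]{Mi2}).

\begin{lem}\label{basic}
\begin{enumerate}
\item The maps $v$ and $o_n$ are group homomorphisms, and $\ker o_n=\cH_{n+1}$.
\item If $E\in\cH_n$ and $a\in R$, then $v(a\bullet E)=av(E)$ and $o_n(a\bullet E)=a^no_n(E)$. Hence $V_n$ is an $A$-module, and $O_n$ is a $\Z_{(p)}$-module stable under multiplication by $n$-th powers.
\item If $E\in\cH_n$, then $E[e]\in\cH_{ne}$ and $o_{ne}(E[e])=o_n(E)$. Hence $O_n\subseteq O_{ne}$.
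\item If $\delta\in\Der_k(R)$ and $\pi\delta(x)\in V_n$, then $\delta=F_1$ for some $F\in\cH_n$.
\item If $F\in\cH_n$ and $o_n(F)\in O_h$ for a divisor $h<n$ of $n$, then $v(F)\in V_{n+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first three statements follow from the definitions. For the $\Z_{(p)}$-structure, write $u^{-1}=u^{n-1}(u^{-1})^n$ when $u$ is an integer prime to $p$. For 4, note that changing $F_1(x)$ by elements of $\ff$ does not change the induced map $R\to A[[t]]$. For 5, choose $F'\in\cH_h$ with $o_h(F')=-o_n(F)$. Then $F\circ F'[n/h]$ lies in $\cH_{n+1}$ and has first component $F_1$.
\end{proof}

\subsection{Obstructions and powers of $p$}

In characteristic $p$, the results of this subsection are essentially \cite[Theorems 3.14 and 4.1]{Ti} and the description of obstructions in \cite[\S2]{Mi2}. The proof below uses the Hasse-Schmidt derivation introduced in \cite[\S1.4]{Ti}. We write $n_p$ for the largest power of $p$ dividing $n$.

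\begin{prop}\label{ppower}
The following hold for every $n\geq1$ and $e\geq 1$.
\begin{itemize}
\item[$(a_n)$] $\binom ni O_n\subseteq O_i$ for $0<i<n$. Consequently $O_n=O_{n_p}$, and $pO_n\subseteq O_{n/p}$ if $n>1$ is a power of $p$.
\item[$(b_n)$] If $E\in\cH_{ne+1}$ and $\ell(E)\geq e$, then $\pi E_e(x)\in V_{n+1}$.
\item[$(c_n)$] If $E\in\cH_w$, $\ell(E)\geq e$ and $w\leq ne$, then $o_w(E)\in\sum O_h$, where $h$ runs over the divisors of $w$ with $h\leq w/e$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $n$. Note that $(b_0)$ is trivially true.

\emph{Proof of $(c_n)$.} We use descending induction on $e$. If $e>w$, then $o_w(E)=0$. Otherwise, let $h=\lceil w/e\rceil\leq n$, so that $(h-1)e+1\leq w$. By $(b_{h-1})$ there is $F\in\cH_h$ with $F_1=E_e$. Then $F[e]\in\cH_w$, and $o_w(F[e])$ is zero if $he>w$ and lies in $O_h$ if $he=w$. Since $\ell(E\circ F[e]^{-1})\geq e+1$, the claim follows.

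\emph{Proof of $(a_n)$.} Let $n\geq2$, $F\in\cH_n$, $o=o_n(F)$ and $r=n!$. On the group $\mathcal K=\{E\in\cH_{rn}\mid\ell(E)\geq r\}$, consider
$$
\Phi(E)=\sum_i\pi E_i(f)t^i\mod t^{rn+r}.
$$
This map is additive. Indeed, let $E,E'\in\mathcal K$ and $a,b>0$ with $a+b<rn+r$. Then $E_a\circ E'_b$ is zero unless $a,b\geq r$. In that case $a,b<rn$, so it preserves $\ff$. Now put
$$
G=F(t^{r+1}+t^r)\circ F(t^r)^{-1}\circ F(t^{r+1})^{-1}\in\mathcal K .
$$
For $u\in t^r\Z[t]$ we have $F(u)\equiv\Id+F_1u$ modulo $t^{2r}$, and $\Phi(F(u))=u^no$. Therefore
$$
\ell(G)\geq2r,\qquad \Phi(G)=\sum_{0<i<n}\binom ni\,o\,t^{rn+i}.
$$
We prove that $\binom nio\in O_i$ by induction on $i$. For $0<h<i$, choose $F^h\in\cH_h$ with $o_h(F^h)=-\binom nho$. The number $e_h=(rn+h)/h$ is an integer greater than $r$. So $F^h[e_h]\in\mathcal K$ and $\Phi(F^h[e_h])=-\binom nho\,t^{rn+h}$. Composing $G$ with these elements, we obtain $G'\in\cH_{rn+i}$ with $\ell(G')\geq r+1$ and $o_{rn+i}(G')=\binom nio$. By $(c_n)$, this element belongs to the sum of the $O_h$ with $h<n$ and $h\mid rn+i$. Every such $h$ divides $r$, hence it divides $i$. So $\binom nio\in O_i$.

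The two consequences follow because $\binom n{n_p}$ is prime to $p$, and $\binom n{n/p}$ is divisible by $p$ exactly once when $n>1$ is a power of $p$.

\emph{Proof of $(b_n)$.} By $(b_{n-1})$, there is $F\in\cH_n$ with $F_1=E_e$. If $n=1$, then $o_1(F)=\pi E_e(f)=0$ and we are done. If $n$ is not a power of $p$, we apply $(a_n)$ and Lemma \ref{basic}(5). If $n>1$ is a power of $p$, then $E'=E\circ F[e]^{-1}\in\cH_{ne}$ satisfies $\ell(E')\geq e+1$ and $o_{ne}(E')=-o_n(F)$. By $(c_n)$ and the statements $(a_h)$, we get $o_n(F)\in\sum_{h<n}O_h=O_{n/p}$. So Lemma \ref{basic}(5) applies again.
\end{proof}

\begin{notacion}
For $j\geq0$ we put $M_j=V_{p^j}$ and $N_j=O_{p^j}$. We also put $M_\infty=V_\infty$, $N_{-1}=0$ and $N_\infty=\bigcup N_j$.
\end{notacion}

\begin{cor}\label{lambda}
All leaps of $A$ are powers of $p$, so $M_{j+1}=V_{p^j+1}$. The rule $v(E)\mapsto o_{p^j}(E)$, for $E\in\cH_{p^j}$, defines a surjective additive map
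$$
\lambda_j:M_j\longrightarrow N_j/N_{j-1}
$$
with kernel $M_{j+1}$, and $\lambda_j(av)=a^{p^j}\lambda_j(v)$ for $a\in A$.
\end{cor}

\begin{proof}
The first statement follows from $(a_n)$ and Lemma \ref{basic}(5). Let $E\in\cH_{p^j}$ with $v(E)=0$. Changing $E_1(x)$ by elements of $\ff$, we may assume that $\ell(E)\geq2$. Then $o_{p^j}(E)\in N_{j-1}$ by Proposition \ref{ppower}$(c)$. So $\lambda_j$ is well defined. The rest follows from Lemma \ref{basic}.
\end{proof}

\subsection{Witt vectors}

Let $W_{j+1}(A)$ be the ring of $p$-typical Witt vectors $(a_0,\ldots,a_j)$. For $i\leq j$, we denote by $\gh_i=\sum_{h\leq i}p^ha_h^{p^{i-h}}$ the $i$-th ghost map $W_{j+1}(A)\to A$. Let $A_j\subseteq A$ be the image of $\gh_j$. In characteristic $p$, this is the subring of $p^j$-th powers. If $\mathsf F$ denotes the Frobenius map of Witt vectors, then $\gh_j=\gh_i\circ\mathsf F^{j-i}$. So $A_j\subseteq A_i$ for $i\leq j$.

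\begin{lem}\label{witt}
\begin{enumerate}
\item $A$ is finite over $A_j$, and $A_j$ is a finitely generated algebra over a Noetherian local ring.
\item For $i\leq j$, the group $N_i$ is an $A_j$-submodule of $A^m$.
\item The map $\lambda_j$ is $W_{j+1}(A)$-linear, if this ring acts on $M_j$ through $\gh_0$ and on $N_j/N_{j-1}$ through $\gh_j$.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $A_j$ contains $p^jA$ and all $p^j$-th powers. Since $A/pA$ is finite over its subring of $p^j$-th powers, there is a finite $A_j$-module $P\subseteq A$ with $A=P+pA$. Then $A=P+p^jA=P+A_j$. In the same way $k$ is finite over $k_j$, so $k_j$ is local and Noetherian by the Eakin-Nagata theorem. By the Artin-Tate lemma, $A_j$ is finitely generated over $k_j$.

By Proposition \ref{ppower}$(a)$, we have $p^ha^{p^{j-h}}N_j\subseteq N_{j-h}$ for $a\in A$ and $0\leq h\leq j$. This gives 2 and 3.
\end{proof}

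\subsection{Action on approximate solutions}

We regard a $k$-algebra map $g:R\to C$ as an approximate solution of the equations $f=0$, with error $g(f)$.

\begin{Def}
Let $C$ be a Noetherian $k$-algebra which is $a$-adically complete for some $a\in C$. For $E\in\HS_k(R)$ and a $k$-algebra map $g:R\to C$, we define the $k$-algebra map
$$
g*_aE:R\longrightarrow C,\qquad y\mapsto\sum_{i\geq0}g(E_i(y))\,a^i .
$$
\end{Def}

\begin{lem}\label{action}
Suppose moreover that $C$ is an $A$-algebra through $\psi:A\to C$. Let $\fb\subseteq C$ be an ideal such that $a\in\fb$ and $g\equiv\psi\pi$ modulo $\fb$. If $E\in\cH_n$ with $n$ finite, then
\begin{align*}
(g*_aE)(x)&\equiv g(x)+a\,v(E)\mod a\fb,\\
(g*_aE)(f)&\equiv g(f)+a^no_n(E)\mod a\,g(\ff)C+a^n\fb .
\end{align*}
If $E\in\cH_\infty$ and $g(\ff)=0$, then $g*_aE$ also vanishes on $\ff$.
\end{lem}

\begin{proof}
In the sum defining $(g*_aE)(f)$, the terms with $0<i<n$ lie in $a\,g(\ff)C$. The term with $i=n$ is $a^no_n(E)$ modulo $a^n\fb$, and the remaining terms add up to a multiple of $a^{n+1}$. The other statements are seen in the same way.
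\end{proof}

\section{Some finiteness and uniformity results}

In this section we prove three auxiliary results. The last two rest on the uniform Artin-Rees theorem.

\begin{teo}[{\cite[Theorem 4.12]{Hu}}]\label{huneke}
Let $S$ be essentially of finite type over a Noetherian local ring, and let $P'\subseteq P$ be finite $S$-modules. There is an integer $\kappa$ such that $\fa^{s+\kappa}P\cap P'\subseteq\fa^sP'$ for all ideals $\fa\subseteq S$ and all $s\geq0$.
\end{teo}

\subsection{The last leap}

Over an algebraically closed field, Proposition \ref{last} below is \cite[Theorem 1.1]{Mi2}. We need it over $k$, so we adapt Miyamoto's argument, which combines successive corrections with Noetherian induction. Let $\fb_j$ be the set of $u\in A$ such that $u^rN_\infty\subseteq N_j$ for some positive multiple $r$ of $p^j$.

\begin{lem}\label{denominators}
If $u\in\fb_j$, then $u^\sigma M_{j+1}\subseteq M_\infty$ for some $\sigma\geq1$.
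\end{lem}

\begin{proof}
Put $q=p^j$. The $A_j$-modules $A^m/N_i$, $0\leq i\leq j$, are Noetherian. So there is a positive multiple $\tau$ of $q$ such that, in each of them, $u^\tau$ kills every element killed by a power of $u^q$. Put $\sigma=(q+1)\tau$ and let $E\in\cH_{q+1}$. We construct $k$-algebra maps $g_w:R\to A[[t]]$, for $w>q$, with
$$
g_w\equiv\pi\mod u^\tau t,\qquad g_w(\ff)\subseteq u^\sigma t^wA[[t]].
$$
We start with $g_{q+1}=\pi*_{u^\sigma t}E$. Given $g_w$, let $u^\sigma y$ be the coefficient of $t^w$ in $g_w(f)$. Since $g_w$ is induced by an element of $\cH_w$, we have $u^\sigma y\in O_w=O_{w_p}$. The integer $h=\gcd(w,q)$ equals $w_p$ or $q$. In both cases a power of $u^q$ kills $y$ in $A^m/O_h$. Hence there is $F\in\cH_h$ with $o_h(F)=-u^\tau y$. Put
$$
a=u^{q\tau/h}t^{w/h},\qquad g_{w+1}=g_w*_aF .
$$
Then $a^h=u^{\sigma-\tau}t^w$, and Lemma \ref{action} with $\fb=(u^\tau t)$ shows that $g_{w+1}$ has the required properties.

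We have $g_{w+1}\equiv g_w$ modulo $t^{w/h}$, and $w/h\geq\max\{2,w/q\}$. So the maps $g_w$ converge to a map which kills $\ff$ and whose coefficient of $t$ at $x$ is $u^\sigma v(E)$.
\end{proof}

\begin{prop}\label{last}
There is $j\geq0$ such that $M_{j+1}=M_\infty$.
\end{prop}

\begin{proof}
Let $P_j$ be the $A_j$-submodule of $A^m/N_j$ generated by the image of $N_\infty$. It is finitely generated, and $u\in\fb_j$ if and only if a power of $u^{p^j}$ kills $P_j$. As $A$ is integral over $A_j$, the set $\fb_j$ is the radical of $\ann(P_j)A$. These ideals increase with $j$, so we can choose $j$ with $\fb_i=\fb_j$ for all $i\geq j$. By Lemma \ref{denominators} with $u=1$, it suffices to show that $\fb_j=A$.

If not, let $\fp$ be a minimal prime over $\fb_j$. By Lemma \ref{denominators}, the module $(M_{j+1}/M_\infty)_\fp$ has finite length. So there is $j'\geq j$ with $(M_i/M_{i+1})_\fp=0$ for all $i>j'$. By Corollary \ref{lambda}, for $i>j'$ each element of $N_i/N_{i-1}$ is killed by $u^{p^i}$ for some $u\notin\fp$. Hence each element of $N_\infty$ is sent into $N_{j'}$ by $u^{p^{j'}}$ for some $u\notin\fp$. Since $P_{j'}$ is finitely generated, $\fb_{j'}\not\subseteq\fp$. This is a contradiction.
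\end{proof}

\begin{Def}
The \emph{last leap} of $A$ is $p^j$, where $j\geq 0$ is the least integer with $M_{j+1}=M_\infty$.
\end{Def}

It is the greatest leap of $A$, or $1$ if $A$ has no leaps. The latter is always the case when $k\supseteq\mathbb Q$.

\subsection{An Artin-Rees lemma for obstructions}

\begin{Def}
Let $\fa\subseteq A$ be an ideal. A $k$-algebra map $\psi:A\to C$ is \emph{\'etale along $\fa$} if $C$ is Noetherian and $\fa C$-adically complete, and $A/\fa^n\to C/\fa^nC$ is \'etale for all $n$.
\end{Def}

By the local flatness criterion (\cite[Theorem 22.3]{Ma}), the last condition is equivalent to the following two: the map $A/\fa\to C/\fa C$ is \'etale, and $\gr_\fa(A)\otimes_{A/\fa}C/\fa C\to\gr_\fa(C)$ is bijective. If $\psi'\equiv\psi$ modulo $\fa^2C$, then $\psi'(\fa)C=\psi(\fa)C$ by Nakayama's lemma, and both maps induce the same graded map. So $\psi'$ is also \'etale along $\fa$. For a submodule $M\subseteq A^d$, we denote by $CM$ the submodule of $C^d$ generated by $\psi(M)$.

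We will use the theorem of van der Kallen and Borger (\cite[Theorem 9.2]{Bo1}, \cite[Corollary 15.4]{Bo2}). It says that if $A\to C$ is \'etale, then $W_{j+1}(A)\to W_{j+1}(C)$ is \'etale, and the squares that this map forms with the ghost maps and with the Frobenius maps are cocartesian. For a fixed maximal ideal in characteristic $p$, the Artin-Rees lemma is applied to obstructions in a similar way in \cite[\S4]{Mi2}.

\begin{lem}\label{AR}
Let $j\geq0$, $q=p^j$ and $\mu\geq1$. There is an integer $b\geq1$ with the following property. Let $\fa\subseteq A$ be an ideal generated by $\mu$ elements, let $A\to C$ be \'etale along $\fa$, and let $s\geq0$. Let $a_l\in C$ and $E^l\in\cH_q$ be finite families. Suppose that $\sum_la_l^qo_q(E^l)$ is congruent modulo $\fa^{qs+b}C^m$ to a sum of terms $a^{p^i}o$, with $a\in C$, $0\leq i<j$ and $o\in N_i$. Then
$$
\sum_la_lv(E^l)\in CM_{j+1}+\fa^{s+1}C^d .
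$$
\end{lem}

\begin{proof}
Let $\kappa$ be given by Theorem \ref{huneke} for the $A_j$-modules $N_j/N_{j-1}\subseteq A^m/N_{j-1}$, and put $b=q(1+\kappa+\mu)$. Let $\mathfrak A\subseteq W=W_{j+1}(A)$ be the ideal generated by the Teichm\"uller representatives of $\mu$ generators of $\fa$. Then $\gh_0(\mathfrak A)=\fa$, and $\gh_j(\mathfrak A)$ is generated by the $q$-th powers of these generators. Hence $\fa^{qs+b}\subseteq\gh_j(\mathfrak A)^{s+1+\kappa}A$.

Consider the $W$-linear map induced by $\lambda_j$,
$$
\theta:M_j\longrightarrow A^m/(N_{j-1}+\fa^{qs+b}A^m).
$$
If $\theta(v)=0$, the choice of $\kappa$ gives $\lambda_j(v)\in\mathfrak A^{s+1}(N_j/N_{j-1})=\lambda_j(\fa^{s+1}M_j)$. Therefore
$$
\ker\theta\subseteq M_{j+1}+\fa^{s+1}M_j .
$$

The statement to be proved only involves $C/\fa^{qs+b}C$, and this ring lifts to an \'etale $A$-algebra (\cite[Tag 04D1]{St}). So we may replace $C$ by an \'etale $A$-algebra. We tensor $\theta$ with the flat $W$-algebra $W_{j+1}(C)$. Using the squares for $\gh_0$ and $\gh_j$, we obtain a map
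$$
CM_j\longrightarrow C^m/(C_jN_{j-1}+\fa^{qs+b}C^m)
$$
which sends $a\,v(E)$ to $a^qo_q(E)$ and whose kernel is contained in $CM_{j+1}+\fa^{s+1}C^d$. Finally, the square for $\mathsf F^{j-i}$ shows that $C_i$ is generated by $C_j$ as an $A_i$-module. So the terms $a^{p^i}o$ of the statement lie in $C_iN_i=C_jN_i\subseteq C_jN_{j-1}$, and the lemma follows.
\end{proof}

\subsection{Approximation at the closed points}

Over a field, a uniform approximation theorem of the following kind is \cite[Theorem 6.1]{Ar}. Our proof uses the ultraproduct method of \cite{BDLD}, in the form described in \cite{Sc}. It relies on two known results.
\begin{itemize}
\item A flat local homomorphism of Noetherian local rings, with excellent source and geometrically regular closed fibre, is regular (\cite{An}).
\item A regular homomorphism of Noetherian rings is a filtered colimit of smooth homomorphisms (\cite{Po}).
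\end{itemize}

Let $B$ be a finitely generated $k$-algebra. The embedding dimensions of its local rings are bounded. Indeed, for any prime $\fp$, the regular locus of $V(\fp)$ is open and dense in $V(\fp)$. On this locus they are at most $\dim B$ plus the number of generators of $\fp$, and we conclude by Noetherian induction.

\begin{prop}\label{uniform}
Consider a finite system of polynomial equations with coefficients in $B$, and let $c\geq1$. There is an integer $n$ such that, for every maximal ideal $\fm\subseteq B$, every solution modulo $\fm^n$ is congruent modulo $\fm^c$ to a solution in the henselization $B_\fm^h$.
\end{prop}

\begin{proof}
Suppose that for each $n$ there is a counterexample $(\fm_n,y_n)$. Choose a non-principal ultrafilter $\cU$ on $\mathbb N$, and put
$$
\Lambda=\varprojlim_s\ \prod_\cU B/\fm_n^s .
$$
Since the embedding dimensions are bounded, $\Lambda$ is a complete local ring with finitely generated maximal ideal $\fm_\Lambda$, and $\Lambda/\fm_\Lambda^s=\prod_\cU B/\fm_n^s$. In particular it is Noetherian. For a finite $B$-module $P$ we have
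$$
P\otimes_B\Lambda=\varprojlim_s\ \prod_\cU P/\fm_n^sP .
$$
By Theorem \ref{huneke}, this functor preserves injections. So $\Lambda$ is flat over $B$.

Let $\fp\subseteq B$ be the inverse image of $\fm_\Lambda$. It consists of the elements that lie in $\fm_n$ for almost all $n$, in the sense of $\cU$. Let $L$ be a finite purely inseparable extension of the residue field of $\fp$. Choose a finite radicial $B/\fp$-algebra $B'\subseteq L$ with fraction field $L$. Then $L\otimes_B\Lambda=B'\otimes_B\Lambda$. By excellence, $B'[1/u]$ is regular for some $u\in B\setminus\fp$.

For almost all $n$ we have $\fp\subseteq\fm_n$ and $u\notin\fm_n$. For these $n$ there is a unique prime $\fm_n'$ of $B'$ over $\fm_n$, and the local ring of $B'$ at $\fm_n'$ is regular, of bounded dimension. If $B'$ is generated by $r$ elements as a $B$-module, then $(\fm_n')^r\subseteq\fm_nB'$. Hence
$$
B'\otimes_B\Lambda=\varprojlim_s\ \prod_\cU B'/(\fm_n')^s .
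$$
The associated graded ring of this local ring is a polynomial ring over a field, so it is regular. Thus the closed fibre of $B_\fp\to\Lambda$ is geometrically regular, and $\Lambda$ is a filtered colimit of smooth $B$-algebras.

The sequence $(y_n)$ defines a solution in $\Lambda$. So it comes from a solution $y$ in a smooth $B$-algebra $S$, through a map $S\to\Lambda$. As $S$ is finitely presented, the composite $S\to\prod_\cU B/\fm_n^c$ is given, for almost all $n$, by maps $S\to B/\fm_n^c$ sending $y$ to $y_n$. By smoothness, these maps lift to $B^h_{\fm_n}$. This contradicts the choice of $y_n$.
\end{proof}

\section{Integrating the first non-vanishing term of an approximate solution}

In this section we prove the analogue of \cite[Theorem 3.14]{Ti} for the filtration by the powers of an ideal. It will be essential that the constants do not depend on the ideal, except through its number of generators.

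\begin{teo}\label{extraction}
Let $j\geq0$ and $\mu\geq1$. There is an integer $c_j\geq 1$ with the following property. Let $\fa\subseteq A$ be an ideal generated by $\mu$ elements, let $\psi:A\to C$ be \'etale along $\fa$, and let $s\geq c_j$. If $g:R\to C$ is a $k$-algebra map with
$$
g\equiv\psi\pi\mod\fa^sC\qquad\mbox{and}\qquad g(\ff)\subseteq\fa^{p^js+c_j}C,
$$
then
$$
g(x)-\psi\pi(x)\in\fa^{s-c_j}CM_{j+1}+\fa^{s+1}C^d .
$$
\end{teo}

\begin{proof}
We use induction on $j$. We write $q=p^j$ and $\xi(g)=g(x)-\psi\pi(x)$, and we write $\fa$ also for $\fa C$. Let $\gamma\geq1$ be an upper bound for the $c_i$ with $i<j$, and let $b$ be given by Lemma \ref{AR}.

It is enough to find $s_0$, depending only on $A$, $j$ and $\mu$, such that the conditions $s\geq s_0$, $\xi(g)\in\fa^sC^d$ and $g(\ff)\subseteq\fa^{qs+b}$ imply
\begin{equation}\label{goal}
\xi(g)\in CM_{j+1}+\fa^{s+1}C^d .
\end{equation}
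Indeed, let $\kappa$ be given by Theorem \ref{huneke} for $M_{j+1}\subseteq A^d$. Since $C/\fa^{s+1}$ is flat over $A/\fa^{s+1}$, for $s\geq\kappa$ we have
$$
\fa^sC^d\cap(CM_{j+1}+\fa^{s+1}C^d)\subseteq\fa^{s-\kappa}CM_{j+1}+\fa^{s+1}C^d .
$$
So we can take $c_j=\max\{s_0,b,\kappa\}$.

We define integers
$$
e_j=s,\qquad e_{i-1}=p(e_i-\gamma)-\gamma\quad(1\leq i\leq j),\qquad e_{-1}=qs+b,
$$
and $w_i=p^i(e_i-\gamma)$ for $0\leq i\leq j$. Then $qs\geq w_j\geq\cdots\geq w_0$, the difference $qs-w_0$ does not depend on $s$, and
\begin{equation}\label{room}
p^{i-1}e_{i-1}+\gamma\leq w_i\qquad(1\leq i\leq j).
\end{equation}
We choose $s_0$ so that, for $s\geq s_0$,
$$
s\geq2\gamma+1,\qquad e_j<e_{j-1}<\cdots<e_{-1},\qquad w_0+s-\gamma\geq qs+b .
$$
We say that an integer $e$ has level $i$ if $e_i\leq e<e_{i-1}$.

Starting from $g_s=g$, we construct maps $g_e:R\to C$, for $s\leq e\leq e_{-1}$, such that $\xi(g_e)\in\fa^eC^d$, and $g_e(\ff)\subseteq\fa^{w_i}$ if $e$ has level $i$. Suppose that $g_e$ is given and that $e$ has level $i$. Then
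$$
\xi(g_e)\in\fa^{e-\gamma}CM_i+\fa^{e+1}C^d .
$$
For $i=0$ this is trivial, since $M_0=A^d$. For $i>0$ it follows from (\ref{room}) and the theorem for $i-1$. So there are finitely many $a_{e,l}\in\fa^{e-\gamma}$ and $E^{e,l}\in\cH_{p^i}$ with
\begin{equation}\label{lead}
\xi(g_e)\equiv-\sum_la_{e,l}\,v(E^{e,l})\mod\fa^{e+1}.
\end{equation}
Let $g_{e+1}$ be the result of applying to $g_e$ the operations $*_{a_{e,l}}E^{e,l}$, one after another.

We apply Lemma \ref{action} with $\fb=\fa^{s-\gamma}$. All the intermediate maps are congruent to $\psi\pi$ modulo $\fb$. They send $\ff$ into $\fa^{w_i}$, because $a_{e,l}^{p^i}\in\fa^{w_i}$. Since $a_{e,l}\fb\subseteq\fa^{e+1}$, it follows from (\ref{lead}) that $\xi(g_{e+1})\in\fa^{e+1}C^d$. So $g_{e+1}$ has the required properties. Moreover, since $w_i+s-\gamma\geq qs+b$,
\begin{equation}\label{error}
g_{e+1}(f)\equiv g_e(f)+\sum_la_{e,l}^{p^i}\,o_{p^i}(E^{e,l})\mod\fa^{qs+b}.
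\end{equation}

The first map $g$ sends $\ff$ into $\fa^{qs+b}$ by hypothesis. So does the last map $g_{e_{-1}}$, because it is congruent to $\psi\pi$ modulo $\fa^{qs+b}$. We add the congruences (\ref{error}) for all $e$, and we move the terms of level less than $j$ to one side. This shows that the elements $a_{e,l}$ and $E^{e,l}$ with $e$ of level $j$ satisfy the hypothesis of Lemma \ref{AR}. Hence
$$
\sum_{s\leq e<e_{j-1}}\ \sum_la_{e,l}\,v(E^{e,l})\in CM_{j+1}+\fa^{s+1}C^d .
$$
By (\ref{lead}), modulo $\fa^{s+1}$ the inner sum is $-\xi(g)$ for $e=s$ and is zero for $e>s$. This proves (\ref{goal}).
\end{proof}

\begin{notacion}\label{constants}
Let $q=p^j$ be the last leap of $A$. Given $\mu$, we put $c=c_j$ and $\nu=2c+2$. For $\psi:A\to C$ \'etale along $\fa$ and $s\geq\nu$, we put
$$
L_s(\psi)=\fa^{s-c}CM_\infty+\fa^{s+1}C^d .
$$
\end{notacion}

\begin{cor}\label{flows}
Let $\fa\subseteq A$ be an ideal generated by $\mu$ elements and let $\psi:A\to C$ be \'etale along $\fa$. Let $s\geq\nu$ and let $g:R\to C$ be a $k$-algebra map.
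\begin{enumerate}
\item If $g\equiv\psi\pi$ modulo $\fa^sC$ and $g(\ff)\subseteq\fa^{qs+c}C$, then $g(x)-\psi\pi(x)\in L_s(\psi)$.
\item If $g(x)-\psi\pi(x)\in L_s(\psi)$, there is a $k$-algebra map $\psi':A\to C$ with $\psi'\pi\equiv g$ modulo $\fa^{s+1}C$.
\item If $g\equiv\psi\pi$ modulo $\fa^\nu C$ and $g(\ff)\subseteq\fa^{qs+c}C$, there is a $k$-algebra map $\psi':A\to C$ with $\psi'\pi\equiv g$ modulo $\fa^sC$.
\end{enumerate}
In 2 and 3 we have $\psi'\equiv\psi$ modulo $\fa^2C$, so $\psi'$ is \'etale along $\fa$.
\end{cor}

\begin{proof}
The first statement is Theorem \ref{extraction}, since $M_{j+1}=M_\infty$.

For the second one, write $g(x)-\psi\pi(x)\equiv\sum a_lv(E^l)$ modulo $\fa^{s+1}$, with $a_l\in\fa^{s-c}C$ and $E^l\in\cH_\infty$. Apply the operations $*_{a_l}E^l$ to $\psi\pi$. By Lemma \ref{action}, the resulting map kills $\ff$. It is congruent to $g$ modulo $\fa^{s+1}$ because $2(s-c)\geq s+1$, and to $\psi\pi$ modulo $\fa^2$ because $s-c\geq2$.

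The third statement follows by applying the first two with the exponents $\nu,\nu+1,\ldots,s-1$.
\end{proof}

\section{Isomorphisms of finite order and formal neighbourhoods}

In this section we prove the main theorem and give some consequences and examples.

\begin{teo}\label{main}
Let $k$ be as in Hypothesis \ref{hyp}. Let $A$ and $B$ be finitely generated $k$-algebras, let $I\subseteq A$ and $J\subseteq B$ be ideals, and let $q$ be the last leap of $A$. There is an integer $n_0$ with the following property. For every $s\geq1$ and every isomorphism $\phi:A/I^n\to B/J^n$ of order $n\geq qs+n_0$, there is an isomorphism of $k$-algebras $\widehat A\to\widehat B$ which maps $I\widehat A$ onto $J\widehat B$ and is congruent to $\phi$ modulo $J^s$.
\end{teo}

We first fix the constants. Let $\varepsilon$ be a bound for the embedding dimensions of the local rings of $B$. Let $\mu'$ be such that each of $I$ and $J$ is generated by $\mu'$ elements. We take $c$ and $\nu$ as in Notation \ref{constants} for $\mu=\varepsilon+\mu'+1$, and we put $s_1=3\nu+\varepsilon$. Given $\phi$ of order $n$, we choose a $k$-algebra map $g:R\to B$ which lifts it. So $g(\ff)\subseteq J^n$.

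\begin{lem}\label{graded}
There is $n_1\geq2$ such that the following holds if $n\geq n_1$. Let $C$ be the $J$-adic completion of an \'etale $B$-algebra, and let $\psi:A\to C$ be a $k$-algebra map congruent to $\phi$ modulo $J^2C$. Then $\psi(I)C=JC$ and $\psi$ is \'etale along $I$. If $C=\widehat B$, then $\psi$ induces an isomorphism $\widehat A\to\widehat B$.
\end{lem}

\begin{proof}
The rings $\gr_I(A)$ and $\gr_J(B)$ are quotients of the symmetric algebras of $I/I^2$ and $J/J^2$. Choose $n_1\geq 2$ so that both ideals of relations are generated in degrees less than $n_1$. The map $\phi$ identifies the two symmetric algebras, and it identifies the relations of degree less than $n$. So it induces an isomorphism $\gr_I(A)\to\gr_J(B)$.

By Nakayama's lemma, $\psi(I)C=JC$. The map $\gr(\psi)$ is determined by its components of degree $0$ and $1$. Hence it is the composite of the previous isomorphism with $\gr_J(B)\to\gr_J(C)=\gr_J(B)\otimes_{B/J}C/JC$. Both assertions follow.
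\end{proof}

\begin{lem}\label{local}
There is $n_2$ such that the following holds if $s\geq s_1$ and $n\geq\max\{qs+c,n_2\}$. For every maximal ideal $\fm\supseteq J$ of $B$, there is a $k$-algebra map $A\to B^h_\fm$ congruent to $\phi$ modulo $J^s$.
\end{lem}

\begin{proof}
We apply Proposition \ref{uniform} to the equations of $A$ over the ring $B$, with precision $\nu$. We also apply it to the equations of a presentation of $B$ over the ring $A$, with precision $2$. Let $n_2\geq\nu$ be an integer which works for both systems.

Let $\fm'\subseteq A$ be the maximal ideal corresponding to $\fm$ under $\phi$. Let $C$ be the completion of $B_\fm$, and let $A^\wedge_{\fm'}$ be that of $A_{\fm'}$. We obtain $\psi_0:A\to C$ with $\psi_0\pi\equiv g$ modulo $\fm^\nu C$. It induces a map $A^\wedge_{\fm'}\to C$, which is surjective because it is so modulo $\fm^2C$. In the same way, $\phi^{-1}$ gives a surjection $C\to A^\wedge_{\fm'}$. A surjective endomorphism of a Noetherian ring is bijective. Hence $\psi_0$ induces an isomorphism $A^\wedge_{\fm'}\to C$.

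Let $z_1,\ldots,z_\varepsilon$ generate $\fm C$. For $h\geq0$, put
$$
\fc_h=(z_1^{2^h},\ldots,z_\varepsilon^{2^h})+JC .
$$
So $\fc_0=\fm C$. Consider a product of $s$ generators of $\fc_h$. Either it has $\nu$ factors in $JC$, or it has more than $2\nu+\varepsilon$ factors of the form $z_i^{2^h}$. In the second case, it contains $\nu$ disjoint pairs of equal factors of this form. Therefore
\begin{equation}\label{pairs}
\fc_h^s\subseteq\fc_{h+1}^\nu .
\end{equation}

Suppose that $\psi_h:A\to C$ induces an isomorphism $A^\wedge_{\fm'}\to C$ and that $\psi_h\pi\equiv g$ modulo $\fc_h^\nu$. The ideal $\fa=\psi_h^{-1}(\fc_h)$ is $\fm'$-primary, $\fa C=\fc_h$, and $\psi_h$ is \'etale along $\fa$. The module $\fa/\fa^2\simeq\fc_h/\fc_h^2$ is generated by $\mu-1$ elements, so $\fa$ is generated by $\mu$ elements. Moreover,
$$
g(\ff)\subseteq J^nC\subseteq\fc_h^{qs+c}.
$$
By Corollary \ref{flows}(3), there is $\psi_{h+1}:A\to C$ with $\psi_{h+1}\pi\equiv g$ modulo $\fc_h^s$. It is congruent to $\psi_h$ modulo $\fm^2C$, so it induces a surjection $A^\wedge_{\fm'}\to C$, and hence an isomorphism. By (\ref{pairs}), the process can be continued indefinitely.

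Let $b_1,\ldots,b_r$ generate $J^s$. Since $\fc_h^s\subseteq J^sC+\fm^{2^h}C$, the system
$$
f(y)=0,\qquad y=g(x)+b_1y^{(1)}+\cdots+b_ry^{(r)},
$$
in the unknown tuples $y,y^{(1)},\ldots,y^{(r)}$, has solutions modulo every power of $\fm$. By Proposition \ref{uniform}, it has a solution in $B^h_\fm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $n_0=qs_1+c+n_1+n_2$. Replacing $s$ by $\max\{s,s_1\}$, we are in the situation of Lemmas \ref{graded} and \ref{local}.

Each map $A\to B_\fm^h$ given by Lemma \ref{local} comes from a map to an \'etale neighbourhood of $\fm$, still congruent to $\phi$ modulo $J^s$. Finitely many of these neighbourhoods cover $V(J)$. Let $B'$ be the product of their rings. Then $B'$ is \'etale over $B$, and $B'/J^rB'$ is faithfully flat over $B/J^r$ for every $r$. Let $C'$ and $C''$ be the $J$-adic completions of $B'$ and $B'\otimes_BB'$, and let $u_1,u_2:C'\to C''$ be the two natural maps. We have obtained a map $\psi_s:A\to C'$ with $\psi_s\pi\equiv g$ modulo $J^sC'$.

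Starting from $g_s=g$, we construct $k$-algebra maps $g_r:R\to B$ and $\psi_r:A\to C'$, for $r\geq s$, such that
$$
\psi_r\pi\equiv g_r\mod J^rC',\qquad g_{r+1}\equiv g_r\mod J^r .
$$
Suppose that $g_r$ and $\psi_r$ are given. By Lemma \ref{graded}, the maps $\psi_r$, $u_1\psi_r$ and $u_2\psi_r$ are \'etale along $I$, and under each of them $I$ generates the same ideal as $J$. Choose finitely many tuples $v_l\in R^d$ whose images generate $M_\infty$, and put
$$
L=\sum_lJ^{r-c}g_r(v_l)+J^{r+1}B^d\subseteq B^d .
$$
Since $g_r\equiv\psi_r\pi$ modulo $J^r$ and $r>c$, we have, for $\fa=I$,
$$
C'L=L_r(\psi_r),\qquad C''L=L_r(u_2\psi_r).
$$

Let $\eta'=\psi_r\pi(x)-g_r(x)\in J^r(C')^d$. The maps $u_1\psi_r$ and $u_2\psi_r$ are congruent modulo $J^rC''$, and $u_1\psi_r\pi$ kills $\ff$. So Corollary \ref{flows}(1) gives
$$
u_1(\eta')-u_2(\eta')=u_1\psi_r\pi(x)-u_2\psi_r\pi(x)\in C''L .
$$
We apply faithfully flat descent to the $B/J^{r+1}$-module $(J^rB^d+L)/L$. It gives $\eta\in J^rB^d$ with $\eta-\eta'\in C'L$. We define $g_{r+1}$ by $g_{r+1}(x)=g_r(x)+\eta$. Then
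$$
g_{r+1}(x)-\psi_r\pi(x)=\eta-\eta'\in L_r(\psi_r),
$$
and Corollary \ref{flows}(2) provides $\psi_{r+1}$.

By faithful flatness, $g_r(\ff)\subseteq J^r$ for all $r$. So the maps $g_r$ converge to a map $R\to\widehat B$ which kills $\ff$. The induced map $A\to\widehat B$ is congruent to $\phi$ modulo $J^s$. By Lemma \ref{graded}, it extends to an isomorphism $\widehat A\to\widehat B$ which maps $I\widehat A$ onto $J\widehat B$.
\end{proof}

\begin{cor}\label{equivalent}
In the situation of Theorem \ref{main}, the following conditions are equivalent.
\begin{enumerate}
\item There are isomorphisms of every order between $(A,I)$ and $(B,J)$.
\item There is an isomorphism of $k$-algebras $\widehat A\to\widehat B$ which maps $I\widehat A$ onto $J\widehat B$.
\item There are a $k$-algebra $B'$ and \'etale $k$-algebra maps $A\to B'\leftarrow B$ such that $IB'=JB'$ and both maps $A/I\to B'/JB'\leftarrow B/J$ are bijective.
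\end{enumerate}
\end{cor}

\begin{proof}
It is clear that 3 implies 2 and that 2 implies 1. Suppose that 1 holds. Theorem \ref{main} gives a map $A\to\widehat B$ congruent modulo $J^2$ to an isomorphism $\phi$ of order at least $n_1$. As $B$ is excellent, any solution in $\widehat B$ of a polynomial system over $B$ is congruent modulo $J^2$ to a solution in the henselization of $(B,J)$ (\cite{Po}, \cite[Tag 0AH5]{St}). So there is an \'etale $B$-algebra $B'$ with $B'/JB'=B/J$, and a map $A\to B'$ congruent to $\phi$ modulo $J^2$. By Lemma \ref{graded}, this map induces an isomorphism of completions. Hence it is \'etale at the points of $V(JB')$. Inverting a suitable element of $1+JB'$, we obtain 3.
\end{proof}

\begin{cor}
\begin{enumerate}
\item The groups of automorphisms of order $n$ of $(A,I)$ form an inverse system which satisfies the Mittag-Leffler condition.
\item Let $\mathfrak n$ be the maximal ideal of $k$. Two affine $k$-schemes of finite type that are isomorphic over $k/\mathfrak n^n$ for every $n$ have isomorphic $\mathfrak n$-adic completions.
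\item If $A$ and $B$ are finitely generated rings with $A/p^nA\simeq B/p^nB$ for every $n$, then their $p$-adic completions are isomorphic.
\end{enumerate}
\end{cor}

\begin{proof}
For 1, apply Theorem \ref{main} with $(B,J)=(A,I)$. For 2, apply Corollary \ref{equivalent} with $I=\mathfrak nA$ and $J=\mathfrak nB$. Statement 3 is the case $k=\Z_{(p)}$ of 2.
\end{proof}

\begin{ej}
1. \emph{The slope cannot be lowered.} Let $k$ be a perfect field of characteristic $p$, and let $q>1$ be a power of $p$. Take $A=B=k[x,y]/(x^q)$ and $I=J=(y)$. Every derivation $\delta$ is $(q-1)$-integrable. It is $q$-integrable if and only if $\delta(x)\in(x)$, and in that case it is $\infty$-integrable. So the last leap is $q$.

The map $x\mapsto x+y^e$, $y\mapsto y$ is an automorphism of order $qe$. It is not congruent modulo $y^{e+1}$ to any automorphism of $\widehat A$, because these send $x$ into the nilradical $(x)$. Hence Theorem \ref{main} fails for this pair with any slope smaller than $q$.

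\medskip
2. \emph{The schemes must be affine.} Let $\mathcal E$ be an elliptic curve over $\Z_p$, with a point $P\in\mathcal E(\Z_p)$ of infinite order and non-zero reduction. The closure $\Gamma$ of $\Z P$ in the compact group $\mathcal E(\Z_p)$ is uncountable. For $T\in\Gamma$, let $X_T$ be the blow-up of $\mathcal E\times\mathcal E$ along the disjoint sections $(0,0)$ and $(P,T)$. Modulo $p^n$ we have $T=rP$ for some integer $r$. So the automorphism $(a,b)\mapsto(a,b+ra)$ gives $X_0\simeq X_T$ over $\Z/p^n$.

If the formal completions of $X_0$ and $X_T$ are isomorphic, then $X_0\simeq X_T$ by Grothendieck's existence theorem. Passing to the minimal models of the generic fibres, we see that $(P,T)$ is then the image of $(P,0)$ under an automorphism of the abelian surface. There are only countably many such automorphisms. Hence, for all but countably many $T\in\Gamma$, the schemes $X_0$ and $X_T$ are isomorphic to every order, but their formal completions are not isomorphic.
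\end{ej}

\end{document}
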